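# Necessary and sufficient conditions for the Stratonovich–Skorohod conversion formula for Gaussian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary continuous centered Gaussian process in $\mathbb R^d$, we characterize when the Skorohod–Riemann sums of a given order converge, and when the Stratonovich–Skorohod conversion formula holds. For independent components, with covariance of finite $\rho$-variation and variance of finite $r$-variation, Liu proved the formula when $\rho<3/2$ or $\frac1{2\rho}+\frac1r>1$. We show that the exact range is $\rho<2$ or $\frac1\rho+\frac1r>1$. We also show that the Skorohod sums can converge while the classical formula fails, and we prove a corrected formula that holds whenever they converge.

## 1. Introduction

### Setting

Let $X=(X^1,\dots,X^d)$ be a centered Gaussian process on $[0,T]$ with continuous paths. Its components may be correlated. Put $V_t=\mathbb E[X_tX_t^\top]$. For a function $g$ of time and $I=[s,t]$, write $g_I=g_{st}=g_t-g_s$, and let $\sigma_{st}=\|X_{st}\|_{L^2}$.

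The symbol $\sum_{\mathcal P}$ denotes a sum over the intervals $[s,t]$ of a deterministic partition. As in [Liu], limits are taken over all partitions as the mesh tends to $0$.

Let $\mathcal H\subset L^2$ be the Gaussian space spanned by $X$, and $\mathcal H_m$ its $m$-th chaos. Let $D$ and $\delta$ be the Malliavin derivative and divergence. For $Z=\delta^m(z)\in\mathcal H_m$ with $z$ symmetric, the Wick product is $Z\diamond F=\delta^m(Fz)$.

For $f:[0,T]\times\mathbb R^d\to\mathbb R$, write $f_s=f(s,\cdot)$. The *Skorohod–Riemann sum of order $N\ge1$* and the *trace sum* are

$$S_N(f,\mathcal P)=\sum_{\mathcal P}\sum_{m=1}^N\frac1{m!}\sum_{i_1,\dots,i_m}X^{i_1}_{st}\diamond\cdots\diamond X^{i_m}_{st}\diamond\partial_{i_1}\cdots\partial_{i_m}f_s(X_s),$$

$$\operatorname{Tr}(f,\mathcal P)=\sum_{\mathcal P}L_{st}f_s(X_s),\qquad L_{st}=\frac12\sum_{i,j}V^{ij}_{st}\,\partial_i\partial_j .$$

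If $f$ and $\partial_tf$ are continuous, telescoping gives

$$\sum_{\mathcal P}\big(f_s(X_t)-f_s(X_s)\big)\longrightarrow \operatorname{Str}(f):=f_T(X_T)-f_0(X_0)-\int_0^T\partial_tf(t,X_t)\,dt. \tag{1.1}$$

This holds pathwise, and in every $L^p$, $p<\infty$, if $\partial_tf$ is polynomially bounded. Polynomial bounds in the space variable are always meant uniformly in time.

The quantity $\operatorname{Str}(f)$ is the Stratonovich integral of $\nabla f$. Indeed, by Taylor's formula it is the limit of $\sum_{\mathcal P}\sum_{m=1}^{\ell}\frac1{m!}\nabla^mf_s(X_s)\cdot X_{st}^{\otimes m}$ whenever $\sum_{\mathcal P}\sigma_{st}^{\ell+1}\to0$ and $\nabla^{\ell+1}f$ is polynomially bounded. One can take $\ell=2N+1$ in Theorems 1 and 2, by (4.1), and $\ell=\lfloor2\rho\rfloor$ in Theorem 3.

The *conversion formula* is the assertion that both limits below exist and

$$\operatorname{Str}(f)=\lim S_N(f,\mathcal P)+\lim\operatorname{Tr}(f,\mathcal P). \tag{CF}$$

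In integral notation, $\int\nabla f\circ dX=\int\nabla f\,\delta X+\frac12\int\nabla^2f:dV$.

### Previous results

Itô formulas in the Skorohod sense have been proved for wide classes of Gaussian processes with variance of bounded variation; see [AMN], and [Be] with its references. Nualart and Taqqu [NT] studied first-order Wick–Riemann sums. Hu, Jolis and Tindel [HJT] introduced the higher-order sums and proved their convergence, assuming in particular a differentiable variance and a rough path lift. Cass and Lim [CL] and Song and Tindel [ST] treat more general integrands in parts of the range $\rho<2$. Bellingeri and Ferrucci [BF] study non-Gaussian Wick integrals.

The strongest result on (CF) known to me is due to Liu [Liu]. The covariance of a real process $x$ has *finite $\rho$-variation* if

$$\sup_{\mathcal P,\mathcal P'}\sum_{I\in\mathcal P,\,J\in\mathcal P'}|\mathbb E[x_Ix_J]|^\rho<\infty .$$

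Assume that the components of $X$ are independent and have this property, and that $V$ has finite $r$-variation, where $\rho,r\geq1$. Liu proves (CF) with $N=\lfloor\rho\rfloor$, for $f$ with $2\lfloor2\rho\rfloor$ bounded space derivatives, provided

$$\rho<\tfrac32\quad\text{or}\quad\tfrac1{2\rho}+\tfrac1r>1. \tag{1.2}$$

This condition makes the trace term a pathwise Young integral. Under the weaker condition

$$\rho<2\quad\text{or}\quad\tfrac1\rho+\tfrac1r>1, \tag{1.3}$$

[Liu] obtains convergence of the combined sum $S_N+\operatorname{Tr}$ only.

### New results

For $\xi\in\mathbb R^d$, put $x_t=\xi\cdot X_t$ and $v_t=\mathbb Ex_t^2$. Each of the following conditions is required for every $\xi$.

- **(H$_N$)** $\sum_{I,J\in\mathcal P}(\mathbb E[x_Ix_J])^{N+1}\to0$. Equivalently, $\sum_{\mathcal P}x_{st}^{\diamond(N+1)}\to0$ in $L^2$.
- **(W)** $\sum_{\mathcal P}v_sx_{st}$ converges in $L^2$. That is, the Wiener integral $\int v\,dx$ exists as a limit of left Riemann sums.
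- **(Q)** $\sum_{\mathcal P}v_{st}^2\to0$, and $\sum_{\mathcal P}v_{st}x_{st}\to0$ in $L^2$.

Let $C^\infty_{\rm pol}$ be the class of smooth functions on $[0,T]\times\mathbb R^d$ all of whose derivatives are polynomially bounded.

**Theorem 1 (existence of the Skorohod integral).** *For each $N\ge1$ the following are equivalent.*

(a) *$S_N(f,\mathcal P)$ converges in probability for every $f\in C_c^\infty(\mathbb R^d)$.*

(b) *It converges in probability for $f(y)=(\xi\cdot y)^3$ and $f(y)=(\xi\cdot y)^{N+1}$, for all $\xi$.*

(c) *(H$_N$) and (W) hold.*

(d) *It converges in every $L^p$, $p<\infty$, for every $f\in C^\infty_{\rm pol}$.*

*In that case, for $f\in C^\infty_{\rm pol}$ and with limits in every $L^p$,*

$$\operatorname{Str}(f)=\lim S_N(f,\mathcal P)+\lim\sum_{\mathcal P}\Big(L_{st}-\frac12L_{st}^2+\frac16L_{st}^3\Big)f_s(X_t). \tag{1.4}$$

The correction is evaluated at the right endpoint $X_t$. Three terms suffice however large $N$ is.

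**Theorem 2 (the conversion formula).** *For each $N\ge1$ the following are equivalent.*

(a) *$S_N(f,\mathcal P)$ and $\operatorname{Tr}(f,\mathcal P)$ converge in probability for every $f\in C_c^\infty(\mathbb R^d)$.*

(b) *(H$_N$), (W) and (Q) hold.*

(c) *(CF) holds for every $f\in C^\infty_{\rm pol}$, with limits in every $L^p$, $p<\infty$.*

If $V$ has bounded variation, then (Q) is immediate and (W) follows by summation by parts. In that case (H$_N$) alone is necessary and sufficient.

**Theorem 3 (variation conditions).** *Suppose that the covariance of each $X^i$ has finite $\rho$-variation and that $V$ has finite $r$-variation, where $1\le r<2$ and $\frac1\rho+\frac1r>1$. Let $N=\lfloor\rho\rfloor$. Assume that:*

- *$f$ and $\partial_tf$ are continuous;*
- *$f_t\in C^{2N+2}$, with polynomially bounded derivatives up to that order;*
- *$\partial_i\partial_jf$ is Lipschitz in $t$, with polynomially bounded constant, whenever $V^{ij}\not\equiv0$.*

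*Then (CF) holds in probability. It holds in every $L^p$ if $\partial_tf$ is polynomially bounded. In particular, for independent components, (CF) holds under (1.3).*

Thus the extra condition (1.2) in Liu's theorem is unnecessary. Theorem 3 also allows correlated components, and it uses $2\lfloor\rho\rfloor+2$ derivatives instead of $2\lfloor2\rho\rfloor$. Both the range (1.3) and the order $\lfloor\rho\rfloor$ are optimal.

**Theorem 4 (sharpness).**

(a) *Suppose (1.3) fails. Then there is a real continuous centered Gaussian process, with covariance of finite $\rho$-variation and variance of finite $r$-variation, for which the statements of Theorem 1 fail for every $N$.*

(b) *Suppose $1\le N<\lfloor\rho\rfloor$. Then they fail for fractional Brownian motion with Hurst index $1/(2\rho)$. This process has monotone variance and covariance of finite $\rho$-variation.*

The different behaviours all occur for the random midpoint displacement process

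$$X_t=\sum_{j\ge0}2^{-j\beta}\sum_{k=0}^{2^j-1}\zeta_{jk}\,\Lambda(2^jt-k),\qquad t\in[0,1]. \tag{1.5}$$

Here $\Lambda(t)=\max(0,\min(t,1-t))$, and the $\zeta_{jk}$ are independent standard normal variables. The value $\beta=1/2$ gives the Brownian bridge.

**Theorem 5.** *Let $X$ be given by (1.5) with $0<\beta<1/2$.*

- *If $\beta>1/4$, then (CF) holds with $N=1$. (Condition (1.2) requires $\beta>1/3$.)*
- *If $1/6<\beta\le1/4$, then the statements of Theorem 1 hold with $N=2$, those of Theorem 2 fail for all $N$, and the term $L_{st}^2$ in (1.4) cannot be omitted.*
- *If $\beta\le1/6$, then the statements of Theorem 1 fail for all $N$.*

The proofs use an exact Wick–Taylor formula. Convergence over all partitions forces its error terms to be small with arbitrary signs. Grothendieck's inequality then allows the signs to be replaced by random weights.

As in [Liu], the integrands are gradients. The necessity statements concern limits over all partitions, not along one fixed sequence. I do not know whether the cubic term in (1.4) is ever needed.

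## 2. Three lemmas on Riemann sums

A *germ* is a Banach-space-valued function $A_{st}$, $s\le t$, with $A_{tt}=0$. Put

$$\Delta A_{sut}=A_{st}-A_{su}-A_{ut}.$$

A *family* is a finite collection of non-overlapping intervals $[s_k,t_k]$. For finitely many vectors $A_k$, put

$$\|(A_k)\|_\pm=\max_{\epsilon_k=\pm1}\Big\|\sum_k\epsilon_kA_k\Big\|.$$

In a Hilbert space, averaging over signs gives

$$\sum_k\|A_k\|^2\le\|(A_k)\|_\pm^2. \tag{2.1}$$

A germ is *negligible* if $\|(A_{s_kt_k})\|_\pm\to0$ uniformly over families as $\max_k(t_k-s_k)\to0$.

The first lemma is the classical Saks–Henstock argument.

**Lemma 2.1.** *Suppose $\sum_{\mathcal P}A$ converges. Then the sums over partitions of any $[s,t]$ converge to a limit $\mathcal I_{st}$. Moreover $\Delta\mathcal I=0$, and $\mathcal I-A$ is negligible.*

*Proof.* Let $\epsilon(\eta)$ be the supremum of $\|\sum_{\mathcal P}A-\sum_{\mathcal P'}A\|$ over partitions of mesh at most $\eta$. Then $\epsilon(\eta)\to0$ as $\eta\to0$. Extending two partitions of $[s,t]$ by the same intervals shows that $\mathcal I_{st}$ exists. Additivity is clear.

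Complete a family with lengths at most $\eta$ to a partition of mesh at most $\eta$. Refine only the members of the family and pass to the limit. This gives $\|\sum_k(\mathcal I-A)_{s_kt_k}\|\le\epsilon(\eta)$. Treating the two signs separately bounds every signed sum by $2\epsilon(\eta)$. ∎

**Lemma 2.2.** *Let $A_{st}$ be one of $v_{st}^2$, $v_{st}x_{st}$ and $x_{st}^{\diamond(N+1)}$. If $\sum_{\mathcal P}A$ converges in $L^2$, then $A$ is negligible. In particular the limit is $0$.*

*Proof.* We use the familiar level-crossing partitions. Let $g,h$ be continuous real functions and $m\ge1$. An interval $[s,t]$ with $g_{st}\ne0$ can be split into $\ell$ pieces, on each of which $g$ has increment $g_{st}/\ell$. The pieces $I$ contribute

$$\sum_I g_I^mh_I=\ell^{-m}g_{st}^mh_{st}.$$

So every partition has refinements on which $\sum g_I^mh_I$ is arbitrarily small. The only possible limit of these sums, on any interval, is therefore $0$.

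For $Y\in\mathcal H$, put $h_t=\mathbb E[x_tY]$. Apply the observation to

$$v_{st}^2,\qquad \mathbb E[v_{st}x_{st}Y]=v_{st}h_{st},\qquad \mathbb E[x_{st}^{\diamond(N+1)}Y^{\diamond(N+1)}]=(N+1)!\,h_{st}^{N+1}.$$

The variables $Y^{\diamond m}$ are total in $\mathcal H_m$. Hence $\mathcal I=0$ in Lemma 2.1. ∎

The next lemma is a variant of the sewing lemma [Gu]. As in Lê's stochastic version [Le], errors are estimated one generation at a time.

**Lemma 2.3.** *Let $w$ be continuous and strictly increasing, and let $\kappa,\eta_0>0$. Suppose that*

$$\Big\|\sum_k\Delta A_{s_ku_kt_k}\Big\|\le C\eta^\kappa$$

*for every $\eta\le\eta_0$, every family with $\max_kw_{s_kt_k}\le\eta$, and all $u_k\in[s_k,t_k]$. Then $\sum_{\mathcal P}A$ converges.*

*Proof.* Let $\mathcal P'$ refine $\mathcal P$, where $\max_{I\in\mathcal P}w_I\le\eta\le\eta_0$. For points $s\le t$ of $\mathcal P'$, put $B_{st}=\sum_{\mathcal P'|[s,t]}A-A_{st}$. If $s<t$, choose an interval $[u,u']\subset[s,t]$ of $\mathcal P'$ containing the $w$-midpoint of $[s,t]$. Then

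$$B_{st}=B_{su}+B_{u't}-\Delta A_{sut}-\Delta A_{uu't},\qquad w_{su},\,w_{u't}\le w_{st}/2.$$

Iterate this identity, starting from the intervals of $\mathcal P$. The iteration terminates because each step removes an interval of $\mathcal P'$. The intervals of generation $j$ form a family with $w$-lengths at most $2^{-j}\eta$. Therefore

$$\Big\|\sum_{\mathcal P'}A-\sum_{\mathcal P}A\Big\|\le2C\sum_{j\ge0}(2^{-j}\eta)^\kappa.$$

Common refinements and the uniform continuity of $w$ give the Cauchy property. ∎

## 3. Wick calculus

Fix $2\le p<\infty$, and let $\|\cdot\|_{k,p}$ be the norm of $\mathbb D^{k,p}$. We use the standard identities

$$Y\diamond F=YF-\langle DF,Y\rangle\quad(Y\in\mathcal H),\qquad (Z\diamond Z')\diamond F=Z\diamond(Z'\diamond F). \tag{3.1}$$

We also use Meyer's inequality [NP, Theorem 2.5.5]: for $\mathcal H^{\otimes m}$-valued $U$,

$$\|\delta^mU\|_{k,p}\le C\|U\|_{k+m,p}.$$

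**Lemma 3.1.** *For finitely many $Z_k\in\mathcal H_m$ and $F_k\in\mathbb D^{m,p}$,*

$$\Big\|\sum_kZ_k\diamond F_k\Big\|_{L^p}\le C_{m,p}\,\|(Z_k)\|_\pm\,\max_k\|F_k\|_{m,p},$$

*where $\|\cdot\|_\pm$ is taken in $L^2$.*

*Proof.* The little Grothendieck theorem [Pi, §5] states the following. For a linear map $\mathsf u$ from real $\ell_\infty^n$ to a Hilbert space, there is a probability vector $\mu$ such that

$$\|\mathsf u\theta\|^2\le\frac\pi2\|\mathsf u\|^2\sum_k\mu_k\theta_k^2\quad\text{for all }\theta.$$

Write $Z_k=\delta^m(z_k)$ with $z_k$ symmetric, and take $\mathsf u\theta=\sum\theta_kz_k$. Then $\|\mathsf u\|\le\|(Z_k)\|_\pm$. Let $U=\sum F_kz_k$. Apply the inequality to each coordinate of $(D^jF_k)_k$ in an orthonormal basis of $\mathcal H^{\otimes j}$, and sum over the coordinates. This gives, almost surely,

$$\|D^jU\|^2\le\frac\pi2\|(Z_k)\|_\pm^2\sum_k\mu_k\|D^jF_k\|^2 .$$

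Since $\mu$ is deterministic, Jensen's inequality yields $\|U\|_{m,p}\le C\|(Z_k)\|_\pm\max_k\|F_k\|_{m,p}$. Meyer's inequality finishes the proof. ∎

### Symbols

A *symbol* is a polynomial $P(\xi)=\sum_\alpha Z_\alpha\xi^\alpha$ whose coefficients have finite chaos expansions. Multiplying coefficients by $\diamond$ makes the symbols a commutative algebra. Put $\|P\|^2=\sum_\alpha\|Z_\alpha\|_{L^2}^2$.

A term $Z\xi^\alpha$ with $Z\in\mathcal H_m$ has *weight* $m+|\alpha|$. Let $\operatorname{wt}P$ be the largest weight occurring in $P$. For symbols of bounded weight we have $\|PP'\|\le C\|P\|\|P'\|$. For such symbols, convergence and negligibility can be tested separately at each $\xi$, because the coefficients are fixed linear combinations of finitely many values.

The basic symbols, each of weight at most $2$, are

$$a_t=\xi\cdot X_t,\qquad b_t=\tfrac12\xi^\top V_t\xi,\qquad c_t=a_t+b_t.$$

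By the Cauchy–Schwarz inequality, $\|a_{st}\|+\|b_{st}\|\le C\sigma_{st}$.

For $g\in C^M(\mathbb R^d)$, put

$$|g|_M=\max_{|\alpha|\le M}\sup_y(1+|y|)^{-\nu}|\partial^\alpha g(y)|.$$

In each application $\nu$ is fixed and sufficiently large. Constants may depend on $X,p,\nu$ and the weights, but never on the intervals or their number.

Let $X'$ be an independent copy of $X$, and let $\mathbb E'$ denote integration over $X'$. For $0\le\lambda\le1$, define

$$\Pi^\lambda_{st}g=\mathbb E'g\Big(X_s+\lambda X_{st}+\sqrt{\lambda(1-\lambda)}\,X'_{st}\Big),$$

$$P[g]^\lambda_{st}=\sum_\alpha Z_\alpha\diamond\Pi^\lambda_{st}\partial^\alpha g,\qquad P[g]_s=\sum_\alpha Z_\alpha\diamond\partial^\alpha g(X_s).$$

Thus $P[g]^0_{st}=P[g]_s$ and $P[g]^1_{st}=P[g]_t$. In this notation,

$$S_N(f,\mathcal P)=\sum_{\mathcal P}\sum_{m=1}^N\frac{a_{st}^m}{m!}[f_s]_s,\qquad \operatorname{Tr}(f,\mathcal P)=\sum_{\mathcal P}b_{st}[f_s]_s.$$

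The chain rule gives $\|\Pi^\lambda_{st}g\|_{k,p}\le C|g|_k$. By Meyer's inequality,

$$\|P[g]^\lambda_{st}\|_{k,p}\le C\|P\|\,|g|_{\operatorname{wt}P+k}. \tag{3.2}$$

Our main estimate is the following. If $\operatorname{wt}A_k\le M$ and $\operatorname{wt}B_k\le M'$, then for arbitrary times $s_k\le t_k$,

$$\Big\|\sum_k(A_kB_k)[g_k]^\lambda_{s_kt_k}\Big\|_{L^p}\le C\,\|(A_k)\|_\pm\,\max_k\|B_k\|\,\max_k|g_k|_{M+M'}. \tag{3.3}$$

To prove it, split $A_k$ into its components $Z_k\xi^\alpha$ with $Z_k\in\mathcal H_m$. These are orthogonal projections, so $\|(Z_k)\|_\pm\le\|(A_k)\|_\pm$. By (3.1),

$$(Z_k\xi^\alpha B_k)[g_k]^\lambda_{s_kt_k}=Z_k\diamond B_k[\partial^\alpha g_k]^\lambda_{s_kt_k}.$$

Now apply Lemma 3.1 and (3.2).

Write $\exp_n(z)=\sum_{m=0}^nz^m/m!$.

**Lemma 3.2 (Wick–Taylor formula).** *If $n\ge0$ and $|g|_{\operatorname{wt}P+2n+2}<\infty$, then*

$$P[g]_t=\big(P\exp_n(c_{st})\big)[g]_s+\int_0^1\frac{(1-\lambda)^n}{n!}\,(Pc_{st}^{n+1})[g]^\lambda_{st}\,d\lambda.$$

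*Proof.* Put $Y_\lambda=X_s+\lambda X_{st}$ and $\Gamma=\mathbb E[X_{st}X_{st}^\top]$, and drop the subscripts on $\Pi$. The chain rule and the heat equation give

$$\frac d{d\lambda}\Pi^\lambda g=\sum_iX^i_{st}\,\Pi^\lambda\partial_ig+\Big(\frac12-\lambda\Big)\sum_{i,j}\Gamma^{ij}\,\Pi^\lambda\partial_i\partial_jg.$$

By (3.1),

$$X^i_{st}\,\Pi^\lambda\partial_ig=X^i_{st}\diamond\Pi^\lambda\partial_ig+\sum_j\mathbb E[X^i_{st}Y^j_\lambda]\,\Pi^\lambda\partial_i\partial_jg.$$

The symmetric part of $\mathbb E[X_{st}Y_\lambda^\top]$ is $\frac12V_{st}+(\lambda-\frac12)\Gamma$. The terms containing $\Gamma$ therefore cancel, leaving

$$\frac d{d\lambda}\Pi^\lambda g=c_{st}[g]^\lambda_{st}.$$

If $|g|_{m+2}<\infty$, the right side is continuous in $\lambda$ with values in $\mathbb D^{m,p}$, by dominated convergence. So the identity holds in that space, and we may apply the bounded operator $Z\diamond$ for $Z\in\mathcal H_m$. Doing this with $\partial^\alpha g$ in place of $g$ gives

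$$\frac d{d\lambda}P[g]^\lambda_{st}=(Pc_{st})[g]^\lambda_{st}\quad\text{in }L^p.$$

Iterate, and apply Taylor's formula in $\lambda$. ∎

## 4. Proof of Theorem 1

### Consequences of the conditions

Assume (H$_N$). By Lemma 2.2, the germ $a_{st}^{N+1}$ is negligible. Since $\|x_{st}^{\diamond(N+1)}\|_{L^2}^2=(N+1)!\,\|x_{st}\|_{L^2}^{2N+2}$, inequality (2.1) gives

$$\sum_{\mathcal P}\sigma_{st}^{2N+2}\to0. \tag{4.1}$$

Now assume (W). Apply Lemma 2.1 to the germ $b_sa_{st}$, and put $R_{st}=\mathcal I_{st}-b_sa_{st}$. Then

$$R\text{ is negligible},\qquad\Delta R_{sut}=b_{su}a_{ut}. \tag{4.2}$$

By (2.1), uniformly over families and points $u_k\in[s_k,t_k]$,

$$\sum_kv_{s_ku_k}^2\|x_{u_kt_k}\|_{L^2}^2\to0\quad\text{as }\max_k(t_k-s_k)\to0. \tag{4.3}$$

In each $[s,t]$ choose $u$ with $v_{su}=v_{ut}$. Then $v_{st}^4=16v_{su}^2v_{ut}^2\le Cv_{su}^2\|x_{ut}\|_{L^2}^2$. Hence (W) implies

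$$\sum_{\mathcal P}\|b_{st}\|^4\to0. \tag{4.4}$$

### Necessity

The implication (d)$\Rightarrow$(a) is trivial.

**(a)$\Rightarrow$(b).** Iterating (3.1) expresses $S_N(f,\mathcal P)$ as a linear combination of values $\partial^\alpha f(X_s)$, with coefficients that do not depend on $f$. Given a polynomial $f$, take $\tilde f\in C_c^\infty$ equal to $f$ on the ball of radius $K$. The sums for $f$ and $\tilde f$ agree on the event $\{\sup_t|X_t|<K\}$. Its probability tends to $1$ as $K\to\infty$, so the sums for $f$ are Cauchy in probability.

**(b)$\Rightarrow$(c).** On a finite sum of chaoses, convergence in probability is equivalent to convergence in $L^2$ [Ja, Theorem 6.12]. So each chaos component of the sums in (b) converges in $L^2$.

For $f(y)=(\xi\cdot y)^3$, the identity $x_s^2=x_s^{\diamond2}+v_s$ shows that the first-chaos component is $3\sum_{\mathcal P}v_sx_{st}$. This gives (W).

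For $f(y)=(\xi\cdot y)^{N+1}$, the component in $\mathcal H_{N+1}$ is

$$\sum_{\mathcal P}\sum_{m=1}^N\binom{N+1}m x_{st}^{\diamond m}\diamond x_s^{\diamond(N+1-m)}=x_T^{\diamond(N+1)}-x_0^{\diamond(N+1)}-\sum_{\mathcal P}x_{st}^{\diamond(N+1)}.$$

So the last sum converges, and Lemma 2.2 gives (H$_N$).

### Sufficiency

Assume (c), and let $f\in C^\infty_{\rm pol}$. Put $n=2N+2$ and $\gamma=1/n$. We write $O(\epsilon)$ for a random variable with $L^p$ norm at most $C\epsilon$.

The continuous path $t\mapsto X_t\in L^2$ has finite $n$-variation. Indeed, (4.1) bounds the contribution of short intervals, and a partition has boundedly many long ones. The function

$$w_t=t+\|X\|^n_{n\text{-var};[0,t]},$$

with the variation taken in $L^2$, is continuous [FV1, Proposition 5.8] and strictly increasing. It satisfies $\sigma_{st}\le w_{st}^\gamma$ and $t-s\le w_{st}$.

**Step 1: a corrected germ.** Define

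$$G_{st}=\big(\exp_n(a_{st})-1\big)[f_s]_s,\qquad\Xi_{st}=G_{st}+R_{st}[f_s]_s.$$

The polynomial $\exp_n(z)-\exp_N(z)$ is divisible by $z^{N+1}$. The germs $a_{st}^{N+1}$ and $R_{st}$ are negligible, so (3.3) gives

$$\sum_{\mathcal P}G-S_N(f,\mathcal P)\to0,\qquad\sum_{\mathcal P}\Xi-\sum_{\mathcal P}G\to0\quad\text{in }L^p. \tag{4.5}$$

To prove (d), it remains to show that $\sum_{\mathcal P}\Xi$ converges.

**Step 2: computing $\Delta G$.** Let $s\le u\le t$. By (3.2), replacing $f_u$ by $f_s$ in $G_{ut}$ costs $O(\sigma_{ut}(u-s))$. Apply Lemma 3.2 on $[s,u]$ with $P=\exp_n(a_{ut})-1$. The remainder is $O(\sigma_{su}^{n+1})$. Hence

$$\Delta G_{sut}=\Phi(a_{su},a_{ut},b_{su})[f_s]_s+O(w_{st}^{1+\gamma}),$$

where

$$\Phi(z_1,z_2,z_3)=\exp_n(z_1+z_2)-\exp_n(z_1)-\big(\exp_n(z_2)-1\big)\exp_n(z_1+z_3).$$

Up to total degree $n$, this polynomial agrees with the power series

$$-e^{z_1}(e^{z_2}-1)(e^{z_3}-1).$$

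Monomials of degree greater than $n$ contribute $O(w_{st}^{1+\gamma})$, by (3.2). Therefore

$$\Delta G_{sut}=-\big(b_{su}a_{ut}(1+\Psi_{sut})\big)[f_s]_s+O(w_{st}^{1+\gamma}). \tag{4.6}$$

Here $\Psi_{sut}$ is a fixed polynomial in $a_{su},a_{ut},b_{su}$ with no constant term. In particular $\|\Psi_{sut}\|\le Cw_{st}^\gamma$.

**Step 3: sewing.** We have

$$\Delta(\Xi-G)_{sut}=(\Delta R_{sut})[f_s]_s-\big(R_{ut}[f_s]_u-R_{ut}[f_s]_s\big)-R_{ut}[f_u-f_s]_u.$$

By (4.2), the first term cancels the leading term of (4.6). Apply Lemma 3.2 at order zero to the middle term. We obtain

$$\Delta\Xi_{sut}=-(\Delta R_{sut}\,\Psi_{sut})[f_s]_s-\int_0^1(R_{ut}c_{su})[f_s]^\lambda_{su}\,d\lambda-R_{ut}[f_u-f_s]_u+O(w_{st}^{1+\gamma}).$$

Choose $\eta_0\le1$ such that $\|(R_{s_kt_k})\|_\pm\le1$ for all families with lengths at most $\eta_0$. For such families $\|(\Delta R_{s_ku_kt_k})\|_\pm\le3$.

Sum the formula for $\Delta\Xi$ over a family with $w_{s_kt_k}\le\eta\le\eta_0$. Apply (3.3) to the first three terms, using respectively

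$$\|\Psi_{sut}\|\le C\eta^\gamma,\qquad\|c_{su}\|\le C\eta^\gamma,\qquad|f_u-f_s|_4\le C\eta.$$

The remainders sum to $O(\eta^\gamma)$. Thus

$$\Big\|\sum_k\Delta\Xi_{s_ku_kt_k}\Big\|_{L^p}\le C\eta^\gamma.$$

Lemma 2.3 and (4.5) now prove (d).

**Step 4: the formula.** By Lemma 3.2 with $P=\exp_n(-b_{st})$,

$$\exp_n(-b_{st})[f_s]_t=\big(\exp_n(-b_{st})\exp_n(a_{st}+b_{st})\big)[f_s]_s+O(\sigma_{st}^{n+1}).$$

The product on the right agrees with $\exp_n(a_{st})$ up to degree $n$ in $(a_{st},b_{st})$. So the right side equals $f_s(X_s)+G_{st}+O(\sigma_{st}^{n+1})$. The left side equals

$$f_s(X_t)-\Big(L_{st}-\frac12L_{st}^2+\frac16L_{st}^3\Big)f_s(X_t)+O(\|b_{st}\|^4).$$

Sum over $\mathcal P$, and use (1.1), (4.1), (4.4) and (4.5). This proves (1.4). ∎

## 5. Proofs of Theorems 2 and 3

**Proposition 5.1.** *Assume (H$_N$), (Q) and $\sup_t|f_t|_{2N+2}<\infty$. Then*

$$\sum_{\mathcal P}\big(f_s(X_t)-f_s(X_s)\big)-S_N(f,\mathcal P)-\operatorname{Tr}(f,\mathcal P)\to0\quad\text{in }L^p.$$

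*Proof.* Apply Lemma 3.2 with $P=1$, $g=f_s$ and $n=N$, and expand the powers of $c_{st}=a_{st}+b_{st}$. The monomials $a_{st}^m$ with $1\le m\le N$ give $S_N$. The monomial $b_{st}$ gives $\operatorname{Tr}$.

Every other nonconstant monomial, including those in the remainder, has weight at most $2N+2$ and is divisible by $a_{st}^{N+1}$, $a_{st}b_{st}$ or $b_{st}^2$. These three germs are negligible by Lemma 2.2. By (3.3), the corresponding sums tend to $0$ uniformly in $\lambda$. ∎

**Proof of Theorem 2.** The implication (b)$\Rightarrow$(c) follows from Theorem 1, Proposition 5.1 and (1.1). The implication (c)$\Rightarrow$(a) is trivial.

Assume (a). Theorem 1 gives (H$_N$) and (W). By the localization and chaos arguments of Section 4, $\operatorname{Tr}(f,\mathcal P)$ converges in $L^2$ for every polynomial $f$.

Taking $f=(\xi\cdot y)^3$ shows that $\sum_{\mathcal P}x_sv_{st}$ converges. Taking expectations for $f=(\xi\cdot y)^4$ shows that $\sum_{\mathcal P}v_sv_{st}$ converges. Now

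$$v_{st}x_{st}=(vx)_{st}-v_sx_{st}-x_sv_{st},\qquad v_{st}^2=(v^2)_{st}-2v_sv_{st}.$$

So both sums in (Q) converge. By Lemma 2.2 their limits vanish. ∎

For $1<q\le\infty$, consider the following condition, required for all $i$, all families $(J_k)$ and all real $\theta_k$:

$$\Big\|\sum_k\theta_kX^i_{J_k}\Big\|_{L^2}\le C\|\theta\|_{\ell^q}. \tag{5.1}$$

It is dual to a variation embedding of the Cameron–Martin space. Its use in the next lemma follows the Young–Wiener integral of [FV2].

**Lemma 5.2.**

(i) *Suppose the covariance of each $X^i$ has finite $\rho$-variation. Then (H$_N$) holds whenever $N+1>\rho$, and (5.1) holds with $\frac1q=1-\frac1\rho$.*

(ii) *Suppose (5.1) holds and $V$ has finite $r$-variation, with $1\le r<q$. Then (W) holds. If moreover $r<2$, then (Q) holds.*

*Proof.* (i) Symmetrization is a contraction. Together with Hölder's inequality, this gives

$$\Big\|\sum_{I\in\mathcal P}X_I^{i_0}\diamond\cdots\diamond X_I^{i_N}\Big\|_{L^2}^2\le(N+1)!\sum_{I,J}\prod_{l=0}^N\mathbb E[X_I^{i_l}X_J^{i_l}]\le(N+1)!\max_i\sum_{I,J}|\mathbb E[X^i_IX^i_J]|^{N+1}.$$

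The right side is at most $C\max_I\sigma_I^{2(N+1-\rho)}$, which tends to $0$. For (5.1), apply Hölder's inequality to $\sum_{k,l}\theta_k\theta_l\mathbb E[X^i_{J_k}X^i_{J_l}]$.

(ii) Put $w_t=t+\|V\|^r_{r\text{-var};[0,t]}$ and $\kappa=\frac1r-\frac1q>0$. Let $(I_k)$ and $(J_k)$ be two families with $w_{I_k}\le\eta$. Then (5.1) gives

$$\|(b_{I_k}a_{J_k})\|_\pm\le C\big\|(|V_{I_k}|)_k\big\|_{\ell^q}\le C\eta^\kappa. \tag{5.2}$$

The germ $A_{st}=b_sa_{st}$ has $\Delta A_{sut}=-b_{su}a_{ut}$, so Lemma 2.3 gives (W). Taking $I_k=J_k$ in (5.2) gives the second half of (Q). The first half is immediate when $r<2$. ∎

**Proof of Theorem 3.** Lemma 5.2 gives (H$_N$), (Q) and (5.2). By Proposition 5.1 and (1.1), it suffices to show that $\operatorname{Tr}(f,\mathcal P)$ converges in $L^p$.

For the germ $A_{st}=b_{st}[f_s]_s$, Lemma 3.2 gives

$$\Delta A_{sut}=-\int_0^1(b_{ut}a_{su}+b_{ut}b_{su})[f_s]^\lambda_{su}\,d\lambda-L_{ut}(f_u-f_s)(X_u).$$

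This uses $4\le2N+2$ derivatives of $f$. Take $w$ and $\kappa$ as in Lemma 5.2(ii), and sum over a family with $w$-lengths at most $\eta$. By (3.3) with (5.2), by (3.2), and by the Lipschitz assumption, the three terms have $L^p$ norms at most

$$C\eta^\kappa,\qquad C\eta^{2/r-1},\qquad C\eta^{1/r}$$

respectively. All three exponents are positive, so Lemma 2.3 applies.

Finally, assume independent components and (1.3). If $\rho\ge2$, then $\frac1\rho+\frac1r>1$ forces $r<2$. If $\rho<2$, the diagonal matrix $V$ has finite $r$-variation for every $r\in(\rho,2)$. This is [Liu, Remarks 3.1–3.2], which rests on [FV3]. If $X_0\ne0$, apply that result to $X-X_0$, and note that $t\mapsto\mathbb E[X_0^iX_t^i]$ has finite $\rho$-variation by (5.1) and duality. In both cases the hypotheses of the theorem hold. ∎

## 6. Sharpness and the example

**Proof of Theorem 4.** (a) Here $\rho\ge2$ and $r\ge q:=\rho/(\rho-1)$. We adapt Young's classical counterexample [Yo]. On $[0,1]$, put

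$$h_t=\sum_{j\ge0}2^{-j/\rho}\sin(2\pi2^jt),\qquad v_t=K+\sum_{j\ge0}2^{-j/q}\cos(2\pi2^jt),$$

with $K$ so large that $v\ge h^2+1$. These Weierstrass functions are Hölder continuous with exponents $1/\rho$ and $1/q\ge1/\rho$. So $g=\sqrt{v-h^2}$ is $1/\rho$-Hölder.

Let $X_t=h_t\zeta+g_t\zeta'$, with $\zeta,\zeta'$ independent standard normal variables. Its variance is $v$, which has finite $q$-variation and hence finite $r$-variation. Also

$$|\mathbb E[X_IX_J]|^\rho=|h_Ih_J+g_Ig_J|^\rho\le C|I||J|,$$

so its covariance has finite $\rho$-variation.

Take the uniform partition into $2^n$ intervals. The terms of $h$ with $j\ge n-1$ vanish on the grid, and the terms of $v$ with $j\ge n$ are constant there. Discrete orthogonality and $\frac1\rho+\frac1q=1$ give

$$\mathbb E\Big[\zeta\sum_{\mathcal P}v_sX_{st}\Big]=\sum_{\mathcal P}v_sh_{st}=\sum_{j=0}^{n-2}2^{n-1-j}\sin(2\pi2^{j-n})\ge2(n-1).$$

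The last step uses $\sin\theta\ge2\theta/\pi$ on $[0,\pi/2]$. Thus (W) fails.

To obtain a process starting at $0$, extend $X$ by $X_t=(1+t)X_0$ on $[-1,0]$. The Hölder bounds persist, and (W) still fails by Lemma 2.1.

(b) The covariance has finite $\rho$-variation by [FV1, Proposition 15.5]. On the uniform partition of $[0,1]$ into $n$ intervals,

$$\sum_{\mathcal P}\sigma_{st}^{2N+2}=n^{1-(N+1)/\rho}\ge1.$$

By (4.1), (H$_N$) fails. ∎

**Proof of Theorem 5.** The series (1.5) converges uniformly almost surely, since $\max_k|\zeta_{jk}|$ grows at most like $\sqrt j$. Its variance is

$$V_t=\sum_{j\ge0}4^{-j\beta}\operatorname{dist}(2^jt,\mathbb Z)^2.$$

*Upper bounds.* We have

$$|V_{st}|\le\sum_j4^{-j\beta}\min\big(1,2^j(t-s)\big)\le C(t-s)^{2\beta}.$$

So $V$ has finite $r$-variation for $r=1/(2\beta)$.

Fix a level $j$ and a family of intervals $I$. Let $M_{kI}$ be the increment of $\Lambda(2^j\cdot-k)$ over $I$. Each row of $M$ has absolute sum at most $1$. Each column has at most two nonzero entries, of size at most $1/2$.

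Let $M,M'$ be these matrices for two partitions. The level-$j$ covariance satisfies

$$\sum_{I,J}\Big|4^{-j\beta}\sum_kM_{kI}M'_{kJ}\Big|^\rho\le2^{\rho-1}\,2^{j(1-2\beta\rho)}.$$

By Minkowski's inequality over $j$, the covariance of $X$ has finite $\rho$-variation for every $\rho>1/(2\beta)$. Lemma 5.2(i) gives (H$_N$) for $\beta>1/(2N+2)$.

The row and column bounds also make $M$ a contraction on every $\ell^q$. It has $2^j$ rows, so for $q\ge2$,

$$\|M\theta\|_{\ell^2}\le2^{j(1/2-1/q)}\|\theta\|_{\ell^q}.$$

Summing over $j$ gives (5.1) whenever $q\ge2$ and $1/q>1/2-\beta$. If $\beta>1/6$, we can choose such a $q$ with $1/q<2\beta=1/r$. Lemma 5.2(ii) then gives (W). If $\beta>1/4$, it also gives (Q).

*Lower bounds.* For a dyadic interval $J$ of length $2^{-n-1}$, level $n$ alone gives

$$\sigma_J\ge2^{-n\beta-1}. \tag{6.1}$$

Let $[s,t]$ be a dyadic interval of length $2^{-n}$, with midpoint $u$. The function $\operatorname{dist}(2^j\cdot,\mathbb Z)$ is affine on $[s,t]$ for $j<n$, and it vanishes at $s,u,t$ for $j>n$. Hence

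$$V_{su}-V_{ut}=\frac12\,4^{-n\beta}\Big(1-\sum_{i=1}^n4^{-i(1-\beta)}\Big).$$

Since $\beta<1/2$, the bracket is bounded below by a positive constant. So each such interval has a half $I$ with

$$|V_I|\ge c_\beta4^{-n\beta},\qquad c_\beta>0. \tag{6.2}$$

By (6.1) and (6.2), any admissible variation exponents satisfy $\rho,r\ge1/(2\beta)$. Thus (1.2) requires $\beta>1/3$.

On the dyadic partition of mesh $2^{-n-1}$, (6.2) gives

$$\sum_{\mathcal P}V_{st}^2\ge c_\beta^2\,2^{n(1-4\beta)}.$$

So (Q) fails for $\beta\le1/4$. For $f(y)=y^4$ we have $\sum_{\mathcal P}L_{st}^2f=6\sum_{\mathcal P}V_{st}^2$. Hence the quadratic term in (1.4) does not tend to $0$ in that range.

Finally, in each dyadic interval of length $2^{-n+1}$, choose one of the first two quarters $[s_k,u_k]$ that satisfies (6.2). Let $[u_k,t_k]$ be the next quarter. The intervals $[s_k,t_k]$ form a family, and

$$\sum_kV_{s_ku_k}^2\,\sigma_{u_kt_k}^2\ge\frac{c_\beta^2}8\,2^{n(1-6\beta)}.$$

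For $\beta\le1/6$ this violates (4.3), so (W) fails. Theorems 1 and 2 now give all three assertions. ∎
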